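\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Schiemanowski proved that an asymptotically conical $G_2$ manifold of rate below $-7/2$ with exact 4-form is Euclidean, and that so is an asymptotically conical Calabi--Yau 6-manifold of rate below $-3$ on which $\omega^2$ and $\Real\Omega$ are exact.

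We give one elementary proof of both theorems, by integration by parts and a scaling argument. No differential equation is solved, and no gauge fixing, Fredholm theory or Hodge theory is used.
\end{abstract}

\title[Exact parallel forms on asymptotically conical manifolds]{Exact parallel forms on asymptotically conical Calabi--Yau and $G_2$ manifolds: an elementary proof of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a Riemannian cone with metric $g_C = dr^2 + r^2 g_L$ one has $\Hess (r^2/2) = g_C$. As a consequence, every parallel $k$-form $\alpha$ with $k \geq 1$ is exact: $k\alpha = d(\iota_{r\partial_r}\alpha)$. This article is about whether the forms defining a special holonomy structure can stay exact when the cone is replaced by a complete manifold asymptotic to it.

The question comes from the desingularization of nearly $G_2$ and nearly K\"ahler conifolds. A smooth desingularization by a $G_2$ manifold $(M,\varphi)$, in the sense of \cite[section 4]{Sch}, gives $G_2$ forms $\varphi_t$ with $\varphi_0 = \varphi$ and $d\varphi_t = 4t *_t \varphi_t$. On each compact subset of $M$ they are defined and smooth for small $t \geq 0$, so differentiating at $t=0$ shows that $*\varphi$ is exact. In dimension six the equations are $d\omega_t = -3t\Real\Omega_t$ and $d\Imag\Omega_t = 2t\omega_t^2$, and they make $\Real\Omega$ and $\omega^2$ exact. Schiemanowski made these observations and turned them into non-existence results by proving the following two theorems \cite[theorems 3 and 4]{Sch}.

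\begin{mainthm}\label{thm:G2}
The 4-form $*\varphi$ of an asymptotically conical $G_2$ manifold $(M,g,\varphi)$ of rate $\nu < -7/2$ is exact precisely when $(M,g)$ is Euclidean $\R^7$. In all other cases $H^4(M,\R) \neq 0$.
\end{mainthm}

\begin{mainthm}\label{thm:SU3}
The forms $\omega^2$ and $\Real\Omega$ of an asymptotically conical Calabi--Yau 6-manifold $(M,g,\omega,\Omega)$ of rate $\nu < -3$ are both exact precisely when $(M,g)$ is Euclidean $\R^6$. In all other cases $H^2(M,\R) \neq 0$ or $H^3(M,\R) \neq 0$.
\end{mainthm}

Some bound on the rate is needed. The Bryant--Salamon metric on $S^3\times\R^4$ has rate $-3$ and exact 4-form \cite{BS}, and Salamon and Singhal have recently used another $G_2$ manifold of rate $-3$ to desingularize one vertex of a sine cone \cite{SS}.

We obtain both theorems from a single statement. Let us say that forms $\alpha_1,\dots,\alpha_m$ on $(M,g)$ \textit{determine the metric} if, at each point $x$, every element of $\GL(T_xM)$ which fixes all of them is orthogonal.

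\begin{mainthm}\label{thm:general}
Let $(M^n,g)$ be an oriented asymptotically conical manifold of rate $\nu < -n/2$. Let $\alpha_1,\dots,\alpha_m$ be parallel forms, of degrees between $1$ and $n/2$, which determine the metric. If every $*\alpha_i$ is exact, then $(M,g)$ is Euclidean $\R^n$.
\end{mainthm}

For the proof, let $u$ range over \textit{all} smooth functions which equal $r^2/2$ outside a compact set, and put $h_u = \Hess u - g$. Each of the following three statements about $L^2$ norms comes from an integration by parts.
\begin{enumerate}
\item $\|\tr h_u\|$ can be made arbitrarily small (proposition \ref{prop:trace}).
\item $\|h_u\|$ has a positive lower bound unless $g$ is flat (proposition \ref{prop:scaling}).
\item $\|h_u\| \leq A\|\tr h_u\|$ if the $*\alpha_i$ are exact (proposition \ref{prop:exact}).
\end{enumerate}
Together they force $g$ to be flat. The proofs are complete at the end of section \ref{sec:proofs}. Section \ref{sec:sharp} is a supplement, in which the insertion of a weight extends theorem \ref{thm:G2} to all $\nu<-3$.

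The only earlier proof of theorems \ref{thm:G2} and \ref{thm:SU3} known to us is the one in \cite{Sch}. Its main technical step is to solve $\Delta u = -n$ with controlled asymptotics, using a Bianchi gauge at infinity \cite{KS} and Fredholm theory on weighted Sobolev spaces \cite{LM}. Such functions had been used by Biquard and Hein \cite{BH}. The trace free Hessian of the solution then yields harmonic forms, which vanish by Lockhart's $L^2$ Hodge theory \cite{Lockhart}. The representation theory of $G_2$ and $\SU(3)$ and Tashiro's theorem \cite{Tashiro} finish the argument. We keep from \cite{Sch} the idea of letting a Hessian act on the parallel forms, but need none of these tools. The reason is that (2) and (3) are inequalities valid for every $u$, so that no distinguished function has to be constructed.

The individual devices we use are classical. Statement (1) is the Liouville theorem for $L^2$ harmonic functions \cite{Yau} in dual form. Statement (2) is a scaling argument in the manner of Derrick \cite{Derrick}, combined with the diffeomorphism invariance behind the Pohozaev--Schoen identities \cite{GO}. In (3) we use the radial primitive of a decaying closed form, as in \cite[lemma 2.12]{Kar}. All of this is proved below. Apart from the facts recalled in section \ref{sec:geometry}, we quote only Stokes' theorem, Weyl's lemma that weakly harmonic functions are smooth, and the Killing--Hopf theorem that a complete connected flat manifold is a quotient of $\R^n$ by a freely acting discrete group of isometries.

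\section{$G_2$ and $\SU(3)$ structures}\label{sec:geometry}

We need only the following standard facts, see \cite{Bryant,Hitchin}.

On a $G_2$ manifold $(M^7,g,\varphi)$ the 3-form $\varphi$ is parallel. Its stabilizer in $\GL(T_xM)$ is $G_2 \subset \operatorname{SO}(7)$, so $\varphi$ determines the metric.

On a Calabi--Yau 6-manifold $(M,g,\omega,\Omega)$, that is, a manifold with a torsion free $\SU(3)$ structure, the forms $\omega$ and $\Omega$ are parallel and
\begin{equation}\label{eq:CY}
*\omega = \tfrac12\omega^2, \qquad *\Imag\Omega = -\Real\Omega.
\end{equation}
The pair $\omega, \Real\Omega$ has stabilizer $\SU(3) \subset \operatorname{SO}(6)$. Applying this to the structure $(\omega,-i\Omega)$, which induces the same $g$, we see that $\omega$ and $\Imag\Omega$ determine the metric.

\section{Cones and asymptotically conical manifolds}

\begin{defn}
A complete connected Riemannian manifold $(M^n,g)$ is \textit{asymptotically conical} (AC) of rate $\nu<0$ if the complement of a compact set can be identified with $(R_0,\infty)\times L$, for a closed Riemannian manifold $(L,g_L)$, in such a way that
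\[
g - g_C = O(r^\nu), \qquad g_C = dr^2 + r^2g_L.
\]
For a tensor $S$, the notation $S = O(r^\lambda)$ means that $r^{j-\lambda}|\nabla_C^j S|_{g_C}$ stays bounded as $r\to\infty$, for every $j\geq0$.
\end{defn}

The metric of an AC $G_2$ or Calabi--Yau manifold of rate $\nu$ is AC of rate $\nu$, and we use nothing else about its asymptotics. From now on $(M^n,g)$ is oriented and AC of rate $\nu$. We write $\|\cdot\|$ for the $L^2$ norm and $\Delta = -\tr\Hess$.

Let $\U$ be the set of $u\in C^\infty(M)$ which equal $r^2/2$ outside some compact set. Since $\Hess_{g_C}(r^2/2) = g_C$, $\nabla-\nabla_C = O(r^{\nu-1})$ and $du = O(r)$, every $u\in\U$ satisfies
\begin{equation}\label{eq:decay}
h_u := \Hess u - g = O(r^\nu).
\end{equation}
In particular $h_u \in L^2$ if $\nu<-n/2$.

\begin{lemma}\label{lem:flat}
If $g$ is flat, then $(M,g)$ is Euclidean $\R^n$.
\end{lemma}
\begin{proof}
Write $M=\R^n/\Gamma$ with $\Gamma$ acting freely, and let $p$ be the image of $0$. Take $N$ distinct elements of $\Gamma$, and let $D$ be the largest distance by which they move $0$. Every point of $B(p,R)$ has at least $N$ lifts in $B(0,R+D)$, so $N\vol B(p,R) \leq \vol B(0,R+D)$. The conical end gives $\liminf_{R\to\infty} R^{-n}\vol B(p,R)>0$, which bounds $N$. Thus $\Gamma$ is finite. It fixes the barycentre of an orbit and is therefore trivial.
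\end{proof}

\section{Integration by parts on asymptotically conical manifolds}

\begin{prop}\label{prop:trace}
If $\nu<-n/2$, then $\inf_{u\in\U}\|\tr h_u\| = 0$.
\end{prop}
\begin{proof}
Adding $f\in C_c^\infty(M)$ to $u$ changes the $L^2$ function $\tr h_u$ by $-\Delta f$. So it is enough to show that $\Delta C_c^\infty(M)$ is dense in $L^2$. Let $v\in L^2$ be orthogonal to this space. By Weyl's lemma $v$ is smooth and harmonic. Choose compactly supported functions $\chi_j$, equal to $1$ on an exhausting sequence of sets, with $\sup|d\chi_j|\to0$. From
\[
0 = \int_M \chi_j^2\, v\,\Delta v \,\vol = \|\chi_j\,dv\|^2 + 2\int_M\langle \chi_j\,dv, v\,d\chi_j\rangle\vol
\]
we get $\|\chi_j\,dv\|\leq 2\|v\,d\chi_j\|\to0$. Hence $v$ is constant, and $v=0$ because $M$ has infinite volume.
\end{proof}

In the next lemma nothing is assumed about the growth of a primitive of $b$.

\begin{lemma}\label{lem:stokes}
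Let $\nu<-n/2$ and $1\leq k\leq n/2$. If $a\in\Omega^k(M)$ is closed, $b\in\Omega^{n-k}(M)$ is exact, and both are $O(r^\nu)$, then $\int_M a\wedge b=0$.
\end{lemma}
\begin{proof}
On the end write $a = dr\wedge a_1(r)+a_2(r)$, where $a_1(r)$ and $a_2(r)$ are forms on $L$. In every $C^j(L)$ norm they are bounded by multiples of $r^{\nu+k-1}$ and $r^{\nu+k}$ respectively, and $da=0$ gives $d_La_1=\partial_ra_2$. Since $\nu+k<0$, we may define
\begin{equation}\label{eq:primitive}
\gamma = -\int_r^\infty a_1(t)\,dt, \qquad\text{and then}\qquad d\gamma=a,\quad \gamma=O(r^{\nu+1}).
\end{equation}
Let $\chi$ be a smooth function supported in $\{r\geq R_0+1\}$ and equal to $1$ for $r\geq R_0+2$. Then $a_0 = a-d(\chi\gamma)$ is closed and has compact support. If $b=d\eta$, we have
\begin{equation}\label{eq:split}
a\wedge b = (-1)^k d(a_0\wedge\eta) + d(\chi\gamma\wedge b).
\end{equation}
By Stokes' theorem $\int_M a\wedge b = \lim_{R\to\infty}\int_{\{r=R\}}\gamma\wedge b$. The last integral is bounded by a multiple of $R^{2\nu+n}$, which tends to $0$.
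\end{proof}

\section{Hessians and the scaling of curvature}

As variations of the metric, $\Hess u$ comes from a diffeomorphism and $g$ comes from a rescaling. A curvature integral which is not scale invariant tells the two apart.

\begin{prop}\label{prop:scaling}
If $g$ is not flat, there is a smooth compactly supported symmetric 2-tensor $T$ such that
\[
\int_M\langle T,\Hess u-g\rangle\vol = 1 \qquad\text{for all } u\in C^\infty(M).
\]
In particular $\|h_u\|\geq 1/\|T\|$ for all $u\in\U$.
\end{prop}
\begin{proof}
The function $q=q_g=|\Rm_g|_g^2$ tends to $0$ at infinity. Fix $c$ with $0<c<\max q$, and a smooth function $\beta$ on $\R$ with $\beta=0$ on $(-\infty,c]$ and $\beta'>0$ on $(c,\infty)$. Consider the $n$-form $E(g)$ and its pointwise linearization,
\[
E(g) = \beta(q_g)\,q_g^{n/4}\vol_g, \qquad E'(s) = \frac{d}{dt}\Big|_{t=0}E(g+ts).
\]
Here $E'$ is a linear second order differential operator on symmetric 2-tensors $s$. Its coefficients are smooth and supported in the compact set $\{q\geq c\}$. Integrating by parts twice, we find a smooth compactly supported $T$ with
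\[
\int_M E'(s) = \int_M\langle T,s\rangle\vol \qquad\text{for all smooth } s.
\]

The map $g\mapsto E(g)$ commutes with pullback by the local flow of any vector field $X$. Therefore $E'(\mathcal L_Xg)=\mathcal L_XE(g)=d(\iota_XE(g))$, and this has integral zero since $E(g)$ has compact support. For $X=\frac12\nabla u$ we have $\mathcal L_Xg=\Hess u$, so $\int_M\langle T,\Hess u\rangle\vol=0$.

For a constant $\lambda>0$ we have $q_{\lambda g}=\lambda^{-2}q$ and $\vol_{\lambda g}=\lambda^{n/2}\vol$. Thus $E(\lambda g)=\beta(\lambda^{-2}q)\,q^{n/4}\vol$, and the derivative at $\lambda=1$ gives
\[
\int_M\langle T,g\rangle\vol = -2\int_M\beta'(q)\,q^{1+n/4}\vol<0.
\]
It remains to multiply $T$ by a positive constant.
\end{proof}

\section{The action of symmetric tensors on parallel forms}

A symmetric 2-tensor $h$ acts on forms by $h\cdot\alpha=\sum_{i,j}h_{ij}\,e^i\wedge\iota_{e_j}\alpha$, where $e_1,\dots,e_n$ is an orthonormal basis. If the basis diagonalizes $h$, with eigenvalues $\lambda_i$, then $h\cdot e^I=(\sum_{i\in I}\lambda_i)\,e^I$. The Hodge star replaces $I$ by its complement, so for every $k$-form $\alpha$
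\begin{equation}\label{eq:star}
g\cdot\alpha=k\alpha, \qquad h\cdot(*\alpha)=*\big((\tr h)\,\alpha-h\cdot\alpha\big).
\end{equation}
If $\alpha$ is parallel, then $d=\sum_i e^i\wedge\nabla_{e_i}$ gives $d(\iota_{\nabla u}\alpha)=(\Hess u)\cdot\alpha$, and hence
\begin{equation}\label{eq:cartan}
h_u\cdot\alpha=d(\iota_{\nabla u}\alpha)-k\alpha.
\end{equation}

\begin{prop}\label{prop:exact}
Under the hypotheses of theorem \ref{thm:general} there is a constant $A$ such that $\|h_u\|\leq A\|\tr h_u\|$ for all $u\in\U$.
\end{prop}
\begin{proof}
Let $\alpha$ be one of the $\alpha_i$. By \eqref{eq:cartan}, applied to $\alpha$ and to $*\alpha$, the form $a=h_u\cdot\alpha$ is closed and the form $b=h_u\cdot(*\alpha)$ is exact. Both are $O(r^\nu)$ by \eqref{eq:decay}. Lemma \ref{lem:stokes} and \eqref{eq:star} give
\[
0=\int_M a\wedge b=\int_M(\tr h_u)\langle a,\alpha\rangle\vol-\|a\|^2.
\]
Since $|\alpha|$ is constant, it follows that $\|h_u\cdot\alpha\|\leq|\alpha|\,\|\tr h_u\|$.

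Suppose that a symmetric $h$ satisfies $h\cdot\alpha_i=0$ for all $i$ at some point. Then $\exp(h)$ fixes all $\alpha_i$, so it is orthogonal, and so $h=0$. The linear map $h\mapsto(h\cdot\alpha_i)_i$ is thus injective, which means that
\begin{equation}\label{eq:pointwise}
|h|\leq A_0\sum_i|h\cdot\alpha_i|
\end{equation}
for some $A_0$. By parallel transport the same $A_0$ works at every point. Take $A=A_0\sum_i|\alpha_i|$.
\end{proof}

\section{Proofs of theorems \ref{thm:G2}, \ref{thm:SU3} and \ref{thm:general}}\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:general}]
Propositions \ref{prop:trace} and \ref{prop:exact} give $\inf_{u\in\U}\|h_u\|=0$. So $g$ is flat by proposition \ref{prop:scaling}, and $(M,g)$ is Euclidean by lemma \ref{lem:flat}.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:G2} and \ref{thm:SU3}]
On $\R^n$ closed forms of positive degree are exact. For the converse apply theorem \ref{thm:general} to $\varphi$ when $n=7$, and to the pair $\omega,\Imag\Omega$ when $n=6$, using \eqref{eq:CY}.

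The statements on cohomology follow. If $H^4(M,\R)=0$, then $*\varphi$ is exact. If $H^2(M,\R)=H^3(M,\R)=0$, then $\omega$ and $\Real\Omega$ are exact, and so is $\omega^2$.
\end{proof}

\section{Supplement: $G_2$ manifolds of rate below $-3$}\label{sec:sharp}

The same argument reaches the threshold $-3$, which is optimal because of $S^3\times\R^4$. We claim no priority for this threshold. It reflects the known absence of homogeneous closed and coclosed 3-forms with rate in $(-4,-3)$ on a 7-dimensional cone, compare \cite{Kar,KL}.

\begin{prop}
Theorem \ref{thm:G2} also holds for $-7/2\leq\nu<-3$.
\end{prop}
\begin{proof}
Suppose that $*\varphi$ is exact. Choose $\sigma$ with $7+2\nu<\sigma<1$, and let $R>R_0+2$. Put $w=(R/r)^\sigma$ on $\{r>R\}$ and $w=1$ elsewhere. Write $(\cdot,\cdot)_w$ and $\|\cdot\|_w$ for the inner product and norm of $L^2(w\vol)$. Then $\|h_u\|_w<\infty$ for $u\in\U$.

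Proposition \ref{prop:trace} holds for this norm: if $v$ is orthogonal to $\Delta C_c^\infty(M)$ in $L^2(w\vol)$, then $wv$ is weakly harmonic and in $L^2$, so it vanishes. Proposition \ref{prop:scaling} still gives a positive lower bound, because $T$ has compact support. By \eqref{eq:pointwise} it remains to show, for one value of $R$, that $a=h_u\cdot\varphi$ and $\tau=\tr h_u$ satisfy $\|a\|_w\leq A\|\tau\|_w$ with $A$ independent of $u$.

As $\nu+3<0$, formulas \eqref{eq:primitive} and \eqref{eq:split} apply to $a$ and the exact form $b=*(\tau\varphi-a)$. Put $\theta=r^{-1}dr\wedge\gamma$ on $\{r>R\}$ and $\theta=0$ elsewhere. Multiply \eqref{eq:split} by $w$ and integrate. We have $w=1$ on the support of $a_0$, and there is no boundary term since $7+2\nu<\sigma$. So $\int_M w\,a\wedge b=-\int_M dw\wedge\gamma\wedge b=\sigma\int_M w\,\theta\wedge b$, that is,
\begin{equation}\label{eq:weighted}
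\|a\|_w^2-\sigma(\theta,a)_w=(a-\sigma\theta,\tau\varphi)_w.
\end{equation}
Let $y(r)=\int_L|\gamma(r)|_{g_L}^2\vol_L$, which is bounded by a multiple of $r^{2\nu+6}$. Computing with $g_C$ in place of $g$ and using $a_1=\partial_r\gamma$, we find
\[
(\theta,a)_w=\frac12\int_R^\infty r\,w\,y'\,dr\leq-\frac{1-\sigma}{2}\int_R^\infty w\,y\,dr=-\frac{1-\sigma}{2}\|\theta\|_w^2.
\]
Returning to $g$ produces an error of at most $A_1R^\nu(\|a\|_w^2+\|\theta\|_w^2)$, with $A_1$ independent of $R$ and $u$. For a fixed large $R$, the left side of \eqref{eq:weighted} is therefore at least $\delta(\|a\|_w+\|\theta\|_w)^2$, with $\delta>0$ independent of $u$. The right side is at most $\sqrt7\,\|\tau\|_w(\|a\|_w+\|\theta\|_w)$. Hence $\|a\|_w\leq\sqrt7\,\delta^{-1}\|\tau\|_w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} O.~Biquard and H.-J.~Hein, \textit{The renormalized volume of a 4-dimensional Ricci-flat ALE space}, arXiv:1901.03647.

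\bibitem{Bryant} R.~Bryant, \textit{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BS} R.~Bryant and S.~Salamon, \textit{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem{Derrick} G.~H.~Derrick, \textit{Comments on nonlinear wave equations as models for elementary particles}, J. Math. Phys. 5 (1964), 1252--1254.

\bibitem{GO} A.~R.~Gover and B.~{\O}rsted, \textit{Universal principles for Kazdan--Warner and Pohozaev--Schoen type identities}, arXiv:1010.4614.

\bibitem{Hitchin} N.~Hitchin, \textit{Stable forms and special metrics}, Contemp. Math. 288 (2001), 70--89.

\bibitem{Kar} S.~Karigiannis, \textit{Desingularization of $G_2$ manifolds with isolated conical singularities}, Geom. Topol. 13 (2009), 1583--1655.

\bibitem{KL} S.~Karigiannis and J.~Lotay, \textit{Deformation theory of $G_2$ conifolds}, Comm. Anal. Geom. 28 (2020), 1057--1210.

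\bibitem{KS} K.~Kr\"oncke and \'A.~Szab\'o, \textit{Optimal coordinates for Ricci-flat conifolds}, preprint, 2022.

\bibitem{Lockhart} R.~Lockhart, \textit{Fredholm, Hodge and Liouville theorems on noncompact manifolds}, Trans. Amer. Math. Soc. 301 (1987), 1--35.

\bibitem{LM} R.~Lockhart and R.~McOwen, \textit{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 409--447.

\bibitem{SS} S.~Salamon and R.~Singhal, \textit{New inhomogeneous nearly $G_2$-metric on the Berger space and a sine cone desingularisation}, arXiv:2609.37265.

\bibitem{Sch} L.~Schiemanowski, \textit{Topology of asymptotically conical Calabi--Yau and $G_2$ manifolds and desingularization of nearly K\"ahler and nearly $G_2$ conifolds}, arXiv:2205.15922, version of May 2022.

\bibitem{Tashiro} Y.~Tashiro, \textit{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965), 251--275.

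\bibitem{Yau} S.-T.~Yau, \textit{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\end{thebibliography}

\end{document}
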